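\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\hsf}{\mathsf{h}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sma}{\wedge}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
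\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\title{An $\R$-motivic $v_1$--self-map from traceless matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya, Guillou and Li proved that the $\R$-motivic spectrum $\rC(\hsf)\sma\rC(\eta)$ has a $v_1$--self-map of periodicity $1$, which is nilpotent on geometric fixed points and whose cofiber realizes $\cA^\R(1)$. We give a short proof that uses no Adams spectral sequence and no Ext groups. The self-map is the connecting map of a cofiber sequence, obtained by cutting the traceless endomorphisms of a three-cell complex into two $2\times 2$ blocks.
\end{abstract}

\maketitle

\section{Introduction}

The smallest periodicity of a $v_1$--self-map of the mod $2$ Moore spectrum is $4$. Davis and Mahowald \cite{DM} found that it drops to $1$ after smashing with the cofiber of the Hopf map, and that the cofiber of the resulting self-map realizes the subalgebra $\cA(1)$ of the Steenrod algebra. Bhattacharya, Guillou and Li \cite{BGL} lifted this to $\R$-motivic spectra, and hence to $\rC_2$-spectra. Here we obtain their theorem by a direct construction.

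All spectra are localized at $2$. We write $\bS$ for the $\R$-motivic sphere spectrum and $\rC(f)$ for the cofiber of a map $f$. A \emph{finite complex} is a spectrum built from finitely many spheres $\rS^{s,w}$ by cofiber sequences. Betti realization $\beta$ takes $\R$-motivic spectra to genuine $\rC_2$-spectra \cite{HO}. Let $X^e$ be the underlying spectrum of $\beta(X)$ and $X^\Phi$ its geometric fixed points. The functors $(-)^e$ and $(-)^\Phi$ are exact and symmetric monoidal, and they send $\rS^{s,w}$ to $\rS^s$ and $\rS^{s-w}$ respectively.

\begin{defn}
A map $f\colon\Sigma^{2k}Z\to Z$ of classical finite spectra is a \emph{$v_1$--self-map of periodicity $k$} if it is an isomorphism on the Morava $K$-theory $\rK(1)$ and is nilpotent on $\rK(n)$ for $n\neq1$. Following \cite{BGL}, an $\R$-motivic finite complex $X$ has \emph{type $(n,m)$} if $X^e$ has type $n$ and $X^\Phi$ has type $m$. A self-map $f$ of $X$ is a \emph{$v_{(1,\nil)}$--self-map of periodicity $k$} if $f^e$ is a $v_1$--self-map of periodicity $k$ and $f^\Phi$ is nilpotent.
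\end{defn}

\begin{eg}\label{eg:real}
Let $\epsilon\in\pi_{0,0}\bS$ be the class of the twist on $\rS^{1,1}\sma\rS^{1,1}$, let $\hsf=1-\epsilon$, and let $\eta\in\pi_{1,1}\bS$ be the class of $\mathbb{A}^2\setminus 0\to\mathbb{P}^1$. Taking complex and real points shows that $\eta^e$ is the classical Hopf map and that
\[ \hsf^e=2,\qquad \hsf^\Phi=0,\qquad \eta^\Phi=\pm2. \]
\end{eg}

The spectrum of interest, called $\Y^\R_{(\hsf,1)}$ in \cite{BGL}, is
\[ \Y:=\rC(\hsf)\sma\rC(\eta). \]
It has type $(1,1)$. We give new proofs of the following statements.

\begin{thm}[{\cite[Theorem 1.11]{BGL}}]\label{main}
There is a $v_{(1,\nil)}$--self-map
\[ v\colon\Sigma^{2,1}\Y\longrightarrow\Y \]
of periodicity $1$.
\end{thm}

Since geometric fixed points commute with telescopes, this gives:

\begin{cor}
The $\rC_2$-map $\beta(v)$ is a $v_1$--self-map of periodicity $1$ on underlying spectra, and its telescope has contractible geometric fixed points.
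\end{cor}

Let $\cA^\R(1)$ be the subalgebra of the $\R$-motivic Steenrod algebra generated by $\Sq^1$, $\Sq^2$ and the cohomology of a point.

\begin{thm}[{\cite[Theorem 1.14]{BGL}}]\label{cofiber}
For the map $v$ constructed below, $\rC(v)$ has type $(2,1)$, and its mod $2$ motivic cohomology is free of rank one over $\cA^\R(1)$.
\end{thm}

The proof in \cite{BGL} splits a realization of $\cA^\R(1)$ off the third smash power of the question mark complex, using a Smith idempotent and a Margolis-type freeness criterion. The action of the whole Steenrod algebra on this summand then gives a class in an Adams spectral sequence, and Ext calculations in coweights $0$, $1$ and $2$ show that the class survives. A second proof \cite{BGL2} classifies the $128$ Steenrod module structures on $\cA^\R(1)$ and realizes them by a motivic form of Toda's realization theorem. This yields many more self-maps, but again requires the vanishing of Ext groups. On the equivariant side, Burklund, Hausmann, Levy and Meier \cite{BHLM} have recently proved a general periodicity theorem. It provides self-maps only up to an unspecified power, so it does not give periodicity $1$.

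The only information about $\pi_{*,*}\bS$ in our proof is Morel's description of $\pi_{s,w}\bS$ for $s\le w$. Theorem~\ref{main} needs no motivic Steenrod operations, and Theorem~\ref{cofiber} needs only $\Sq^1$ and $\Sq^2$. As in \cite{BGL}, the nilpotence of $v^\Phi$ is deduced from the classical nilpotence theorem. We do not assume the result of Davis and Mahowald.

\subsection{Outline of the method}
The relation $\hsf\eta=0$ gives a three-cell complex $\cQ$, the question mark complex. Its endomorphism spectrum $\rF(\cQ,\cQ)$ has nine cells, which we picture as the entries of a $3\times3$ matrix. The two corner blocks
\[
\begin{pmatrix}\cdot&*&*\\ \cdot&*&*\\ \cdot&\cdot&\cdot\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\cdot&\cdot&\cdot\\ *&*&\cdot\\ *&*&\cdot\end{pmatrix}
\]
are a subcomplex $\Sigma^{-3,-1}\Y$ and a quotient complex $\Y$. They overlap in the central entry. We correct the projection to $\Y$ by subtracting the trace from that entry. The corrected projection kills the first block, and it also kills the identity matrix because $3\equiv1\pmod 2$. The outcome is a cofiber sequence
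\[ \Sigma^{-3,-1}\Y\longrightarrow\rF(\cQ,\cQ)/\bS\longrightarrow\Y, \]
whose connecting map, suitably suspended, is $v$. Its effect on each Morava $K$-theory follows by counting dimensions, since the middle term has dimension $d^2-1$ when $\cQ$ has dimension $d$.

\subsection*{Organization of the paper}
Section~\ref{sec:detect} draws two consequences from Morel's theorem. Section~\ref{sec:T} constructs $\rF(\cQ,\cQ)/\bS$ and computes its Morava $K$-theory and its cohomology. Section~\ref{sec:v} establishes the cofiber sequence and proves Theorems~\ref{main} and~\ref{cofiber}. Subsection~\ref{sec:free} is needed only for the latter.

\subsection*{Acknowledgement}
The motivic complex $\cQ$, and the plan of extracting $v$ from a realization of $\cA^\R(1)$ built out of $\cQ$, are taken from \cite{BGL}. The calculations of Section~\ref{sec:T} reflect two classical facts: the question mark module is stably invertible over $\cA(1)$ \cite{AP}, and the question mark complex is $\rK(1)$-locally invertible \cite{HMS}. Lemma~\ref{lem:whitehead} is proved by the usual minimal cell structure argument; see \cite{Bac} for deeper conservativity theorems in motivic homotopy theory.

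\section{$\R$-motivic homology and two detection criteria}\label{sec:detect}

The \emph{coweight} of a bidegree $(s,w)$ is $s-w$. Let $\rH$ be the mod $2$ motivic Eilenberg--Mac~Lane spectrum. By Voevodsky \cite{V2},
\[ \bM:=\pi_{*,*}\rH=\F[\tau,\rho],\qquad |\tau|=(0,-1),\quad|\rho|=(-1,-1). \]
In particular, $\bM$ vanishes in negative coweights and in positive weights. From Morel's connectivity theorem and his identification of coweight zero with Milnor--Witt $K$-theory, we need the following.

\begin{thm}[Morel \cite{Mo1,Mo2}]\label{thm:morel}
The groups $\pi_{s,w}\bS$ vanish in negative coweights, and
\[ \pi_{0,0}\bS=\Z_{(2)}[\epsilon]/(\epsilon^2-1). \]
Moreover $\hsf\eta=0$, and $1+\epsilon=-\eta\,[-1]$ for a class $[-1]\in\pi_{-1,-1}\bS$.
\end{thm}

The ring $\pi_{0,0}\bS$ is local, with maximal ideal $(\hsf,1+\epsilon)$ and residue field $\F$. So a self-map of $\rS^{s,w}$ is an equivalence exactly when it is nonzero on homology.

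The classes $\hsf$ and $\eta$ are zero on homology, so $\rC(\hsf)$, $\rC(\eta)$ and $\Y$ have free homology over $\bM$. For a finite complex $X$ with free homology, the $\rH$-module $\rH\sma X$ is a finite wedge of suspensions of $\rH$. On such complexes, therefore, $\rH_{*,*}$ is a symmetric monoidal functor, with no signs because $-1$ and $\epsilon$ both map to $1\in\bM$. It takes the Spanier--Whitehead dual $DX$ to the linear dual, and for function spectra $\rF(X,X')\simeq DX\sma X'$ there is a natural isomorphism
\begin{equation}\label{eq:hom}
\rH_{*,*}\rF(X,X')\cong\mathrm{Hom}_{\bM}(\rH_{*,*}X,\rH_{*,*}X').
\end{equation}

\begin{lem}\label{lem:detect}
A map $\bS\to\Y$ or $D\Y\to\bS$ that is zero on homology is null.
\end{lem}

\begin{proof}
All cells of $\Y$ except the bottom one have positive coweight, so $\pi_{0,0}\bS\to\pi_{0,0}\Y$ is onto. The bottom cell factors through both $\rC(\hsf)$ and $\rC(\eta)$, so the kernel contains $\hsf$ and $1+\epsilon$. Thus $\pi_{0,0}\Y=\F$, generated by the bottom cell, which is nonzero on homology. The statement for $D\Y$ follows by duality.
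\end{proof}

\begin{lem}\label{lem:whitehead}
A homology isomorphism between finite complexes is an equivalence.
\end{lem}

\begin{proof}
Let $X$ be the cofiber, so that $\rH_{*,*}X=0$. As $\pi_{*,*}\bS$ vanishes in negative coweights, we can build $X$ with each cell attached to cells of strictly smaller coweight. Choose such a structure with as few cells as possible. Suppose that it has a cell, and let $d$ be the least coweight of one.

The cells of coweights $d$ and $d+1$ form a subcomplex $X'=\rC(\theta\colon W_1\to W_0)$, where $W_0\neq0$ and $W_1$ are wedges of spheres of coweight $d$. The homology of $X/X'$ lies in coweights at least $d+2$, so that of $X'$ vanishes in coweight $d$. Hence $\theta_*$ hits the generators of $\rH_{*,*}W_0$, and some entry of its matrix lies outside $(\tau,\rho)$. This entry is homogeneous, so it equals $1$, and the corresponding component of $\theta$ is an equivalence of spheres. Row and column operations split this component off $\theta$. That removes two cells from $X'$ without changing its homotopy type, contradicting minimality.
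\end{proof}

\section{A realization of $\cA^\R(1)$ by traceless matrices}\label{sec:T}

Put $M=\rC(\hsf)$, $L=\rS^{1,0}$ and $N=\Sigma^{1,0}\rC(\eta)$. Let $p\colon M\to L$ be the projection to the top cell and $i\colon L\to N$ the inclusion of the bottom cell. Since $\hsf\eta=0$, the map $\Sigma^{1,0}\eta$ lifts along $p$ to a map $\tilde\eta$. The \emph{question mark complex} $\cQ$ is the cofiber of $\tilde\eta$. It comes with a map of cofiber sequences
\begin{equation}\label{eq:Q}
\begin{tikzcd}
\rS^{2,1}\rar["\tilde\eta"]\dar[equals] & M\rar["j"]\dar["p"] & \cQ\rar\dar["q"] & \rS^{3,1}\dar[equals]\\
\rS^{2,1}\rar["\Sigma^{1,0}\eta"'] & L\rar["i"'] & N\rar & \rS^{3,1}.
\end{tikzcd}
\end{equation}
The homology of $M$ vanishes in positive weights, so $\tilde\eta_*=0$. Thus $\rH_{*,*}\cQ$ is free on classes $e_1,e_2,e_3$ of bidegrees $(0,0)$, $(1,0)$, $(3,1)$. The map $j_*$ is the inclusion of the span of $e_1$ and $e_2$, and $q_*$ is the quotient by $e_1$.

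By \eqref{eq:hom}, the homology of $\rF(\cQ,\cQ)\simeq D\cQ\sma\cQ$ is the module of $3\times3$ matrices over $\bM$. The unit and evaluation maps
\[ u\colon\bS\to\rF(\cQ,\cQ),\qquad \tr\colon\rF(\cQ,\cQ)\to\bS \]
induce the inclusion of the scalar matrices and the matrix trace. Define
\[ \cT:=\rC(u). \]
The composite $\tr\circ u$ induces $3=1$ on homology, so it is an equivalence. Therefore
\begin{equation}\label{eq:split}
D\cQ\sma\cQ\simeq\bS\vee\cT.
\end{equation}

\subsection{$\cT$ has type $(2,1)$}
For a classical finite spectrum $Z$, let $k_n(Z)$ be the dimension of $\rK(n)_*Z$ over $\rK(n)_*$, where $\rK(0)$ is rational homology. This number is multiplicative under smash products and is unchanged by duality. For $n\geq1$, the first possible differential in the Atiyah--Hirzebruch spectral sequence for $\rK(n)^*Z$ has length $2^{n+1}-1$, and it is $v_n$ times the Milnor primitive $Q_n$ \cite{Yag}. In particular, for $n\geq 1$,
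\begin{equation}\label{eq:collapse}
k_n(Z)=\dim\rH^*(Z;\F)
\end{equation}
whenever the dimensions of the cells of $Z$ differ by less than $2^{n+1}-1$.

\begin{prop}\label{prop:K}
The spectrum $\cT$ has type $(2,1)$. More precisely,
\[
k_n(\cT^e)=\begin{cases}0& n\le1\\ 8& n\geq2\end{cases}
\qquad\text{and}\qquad
k_n(\cT^\Phi)=\begin{cases}0& n=0\\ 8& n\geq1.\end{cases}
\]
\end{prop}

\begin{proof}
By Example~\ref{eg:real}, $\cQ^e=\rS^0\cup_2e^1\cup_\eta e^3$. So $k_0(\cQ^e)=1$, and $k_n(\cQ^e)=3$ for $n\geq2$ by \eqref{eq:collapse}. The operation $Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$ takes the bottom class to the top class, so $k_1(\cQ^e)=1$.

The spectrum $\cQ^\Phi$ has cells in dimensions $0$, $1$, $2$, with cellular boundary maps $0$ and $\pm2$. So $k_0(\cQ^\Phi)=1$, and $k_n(\cQ^\Phi)=3$ for $n\geq1$ by \eqref{eq:collapse}.

Finally, \eqref{eq:split} gives $k_n(\cT^e)=k_n(\cQ^e)^2-1$ and $k_n(\cT^\Phi)=k_n(\cQ^\Phi)^2-1$.
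\end{proof}

\subsection{The cohomology of $\cT$}\label{sec:free}
We use three standard facts about motivic Steenrod operations \cite{V1,Hill}. First, $\cA^\R(1)$ is free of rank $8$ as a left $\bM$-module. Second, $\Sq^1$ is a derivation and
\[ \Sq^2(xy)=\Sq^2(x)\,y+x\,\Sq^2(y)+\tau\,\Sq^1(x)\,\Sq^1(y). \]
Third, $\Sq^1$ joins the two cells of $\rC(\hsf)$, because $\hsf$ acts as $2$ on integral motivic cohomology, and $\Sq^2$ joins the two cells of $\rC(\eta)\simeq\Sigma^{-2,-1}\mathbb{P}^2$.

\begin{prop}\label{prop:free}
The $\cA^\R(1)$-module $\rH^{*,*}\cT$ is free on one generator of bidegree $(-3,-1)$.
\end{prop}

\begin{proof}
The ideal $(\tau,\rho)$ is the part of $\bM$ of positive cohomological weight, so $\Sq^1$ and $\Sq^2$ preserve it. They therefore act on $\overline{\rH}(X):=\rH^{*,*}(X)/(\tau,\rho)$, and on this quotient both satisfy the Leibniz rule.

Give $V=\overline{\rH}(\cQ)$ the basis $x_1,x_2,x_3$ dual to $e_1,e_2,e_3$. Let $E_{rs}$ be the matrix unit sending $x_s$ to $x_r$. The maps $j$ and $q$ show that $\Sq^1x_1=x_2$ and $\Sq^2x_2=x_3$, and the other values vanish in $V$ for degree reasons. So $\Sq^1$ and $\Sq^2$ act on $V$ as $E_{21}$ and $E_{32}$.

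The map $u$ induces the evaluation pairing $V^*\otimes V\to\F$. It commutes with both operations, which vanish on $\F$, so they act on $V^*=\overline{\rH}(D\cQ)$ by the transposes. On $\overline{\rH}(D\cQ\sma\cQ)=\mathrm{End}(V)$ they are consequently the commutators
\[ \Sq^1=[E_{21},-],\qquad \Sq^2=[E_{32},-]. \]
Now $\rH^{*,*}\cT=\ker u^*$ is the free $\bM$-module of rank $8$ consisting of the traceless matrices. Let $x=E_{13}$, which has bidegree $(-3,-1)$. In $\overline{\rH}(\cT)$ we find
\begin{align*}
x&=E_{13}, & \Sq^2\Sq^1x&=E_{22}+E_{33},\\
\Sq^1x&=E_{23}, & \Sq^1\Sq^2\Sq^1x&=E_{21},\\
\Sq^2x&=E_{12}, & \Sq^2\Sq^1\Sq^2x&=E_{32},\\
\Sq^1\Sq^2x&=E_{11}+E_{22}, & \Sq^2\Sq^1\Sq^2\Sq^1x&=E_{31}.
\end{align*}
These form a basis of the traceless matrices. By the graded Nakayama lemma, the map $\cA^\R(1)\to\rH^{*,*}\cT$ sending $1$ to $x$ is onto. A surjection between free $\bM$-modules of rank $8$ is an isomorphism.
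\end{proof}

\section{The $v_1$--self-map}\label{sec:v}

For $a\in\pi_{s,w}\bS$, dualizing the cofiber sequence of $a$ gives $D\rC(a)\simeq\Sigma^{-s-1,-w}\rC(a)$. Hence
\[ \rF(M,N)\simeq\Y\qquad\text{and}\qquad \rF(N,M)\simeq D\Y\simeq\Sigma^{-3,-1}\Y. \]
These are the two corner blocks described in the introduction.

\begin{prop}\label{prop:cofiber}
There is a cofiber sequence $\rF(N,M)\to\cT\to\rF(M,N)$.
\end{prop}

\begin{proof}
Diagram \eqref{eq:Q} gives $qj=ip$. By functoriality, the square
\[
\begin{tikzcd}[column sep=huge]
\rF(N,M)\rar["{\alpha=\rF(q,j)}"]\dar["{\kappa=\rF(i,p)}"'] & \rF(\cQ,\cQ)\dar["{\varphi=\rF(j,q)}"]\\
\bS\simeq\rF(L,L)\rar["{\iota=\rF(p,i)}"'] & \rF(M,N)
\end{tikzcd}
\]
commutes up to homotopy. Define
\[ \psi:=\varphi-\iota\circ\tr\colon\ \rF(\cQ,\cQ)\longrightarrow\rF(M,N). \]

We read off the effect of these maps on homology from \eqref{eq:hom}, indexing rows and columns by $e_1,e_2,e_3$. The map $\alpha_*$ includes the upper right block, and $\varphi_*$ projects to the lower left block. The maps $\kappa_*$ and $\iota_*$ extract and insert the $(2,2)$ entry. Thus
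\begin{gather*}
\alpha_*\begin{pmatrix}g_{12}&g_{13}\\ g_{22}&g_{23}\end{pmatrix}
=\begin{pmatrix}0&g_{12}&g_{13}\\ 0&g_{22}&g_{23}\\ 0&0&0\end{pmatrix},\\[1ex]
\psi_*\begin{pmatrix}f_{11}&f_{12}&f_{13}\\ f_{21}&f_{22}&f_{23}\\ f_{31}&f_{32}&f_{33}\end{pmatrix}
=\begin{pmatrix}f_{21}&f_{11}+f_{33}\\ f_{31}&f_{32}\end{pmatrix}.
\end{gather*}

The maps $\tr\circ\alpha$ and $\kappa$ from $D\Y$ to $\bS$ both send $g$ to $g_{22}$ on homology. By Lemma~\ref{lem:detect} they are homotopic, and so
\[ \psi\alpha=\iota\circ(\kappa-\tr\circ\alpha)=0. \]
Also $\psi_*$ kills the identity matrix, so $\psi u\colon\bS\to\Y$ is null by the same lemma. Therefore $\psi$ extends over $\cT=\rC(u)$, and we obtain maps
\[ \rF(N,M)\xrightarrow{\ \bar\alpha\ }\cT\xrightarrow{\ \bar\psi\ }\rF(M,N) \]
whose composite is null.

This sequence is short exact on homology. Indeed, $\rH_{*,*}\cT$ is the module of matrices modulo scalars, $\alpha_*$ is injective, and $\psi_*$ is onto. The kernel of $\psi_*$ consists of the upper triangular matrices with $f_{11}=f_{33}$, which is the direct sum of the scalars and the image of $\alpha_*$. It follows that any extension $\rC(\bar\alpha)\to\rF(M,N)$ of $\bar\psi$ is a homology isomorphism. By Lemma~\ref{lem:whitehead} it is an equivalence.
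\end{proof}

Rotating this cofiber sequence and applying $\Sigma^{3,1}$ gives a cofiber sequence
\begin{equation}\label{eq:v}
\Sigma^{2,1}\Y\xrightarrow{\ v\ }\Y\longrightarrow\Sigma^{3,1}\cT,
\end{equation}
which defines $v$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Example~\ref{eg:real}, both $\Y^e$ and $\Y^\Phi$ have a mod $2$ Moore spectrum as a smash factor, so both are rationally trivial. For $n\geq1$, applying \eqref{eq:collapse} to each two-cell factor gives $k_n(\Y^e)=k_n(\Y^\Phi)=4$. In particular, $\Y$ has type $(1,1)$.

Let $n\geq 1$. If $v^e$ or $v^\Phi$ has rank $r$ on $\rK(n)$-homology, then the $\rK(n)$-homology of its cofiber has dimension $8-2r$. Comparing with \eqref{eq:v} and Proposition~\ref{prop:K}, we see that $\rK(1)_*(v^e)$ is an isomorphism and that $\rK(n)_*(v^e)=0$ for $n\neq1$. Since $v^e$ has degree $2$, it is a $v_1$--self-map of periodicity $1$.

The same comparison gives $\rK(n)_*(v^\Phi)=0$ for every $n$. The nilpotence theorem \cite[Theorem~3(ii)]{HS} says that a self-map of a finite $2$-local spectrum is nilpotent if it is nilpotent on $\rK(n)$-homology for all $0\le n<\infty$. So $v^\Phi$ is nilpotent.
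\end{proof}

\begin{proof}[Proof of Theorem~\ref{cofiber}]
By \eqref{eq:v}, $\rC(v)\simeq\Sigma^{3,1}\cT$. Apply Propositions~\ref{prop:K} and~\ref{prop:free}.
\end{proof}

\begin{rmk}
The construction involves choices, as does the one in \cite{BGL}, and we do not claim that the two produce homotopic maps. For every choice made here, \eqref{eq:split} describes the cofiber by
\[ \rS^{3,1}\vee\rC(v)\simeq\Sigma^{3,1}D\cQ\sma\cQ. \]
\end{rmk}

\end{document}
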